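# The optimal multiple summability of separately summing maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when every separately $(r,p)$-summing $m$-linear map into a space of cotype $q$ is multiple $(s,t)$-summing, for all $t\ge p$ and $2\le q\le\infty$. Bayart's exponent is not optimal in general: $q$ can be replaced by $\min(q,t^*)$. The new exponent is optimal for all values of the parameters. It is attained except at one critical value of $t$, where the endpoint fails. We also improve Bayart's theorems for blocks of coordinates and find the critical exponent for two blocks.

## 1. Introduction

Spaces are real or complex Banach spaces, multilinear maps are bounded, and $p^*$ is the conjugate exponent of $p$. We write $x_+=\max(x,0)$, $1/0=\infty$ and $[L]=\{1,\dots,L\}$. For a finite sequence $x=(x_i)$, put
$$w_p(x)=\sup_{\|x^*\|\le1}\|(x^*(x_i))_i\|_p .$$

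An $m$-linear map $T:X_1\times\dots\times X_m\to Y$ is *multiple $(s,\mathbf t)$-summing* if
$$\Big(\sum_{i_1,\dots,i_m}\|T(x^1_{i_1},\dots,x^m_{i_m})\|^s\Big)^{1/s}\le C\prod_{j=1}^m w_{t_j}(x^j)$$
for all finite sequences $x^j$ in $X_j$. The best constant is $\pi_{s,\mathbf t}(T)$, and we write $t$ for $(t,\dots,t)$. The map is *separately $(r,p)$-summing* if fixing any $m-1$ variables gives an $(r,p)$-summing linear map.

The space $Y$ has *cotype* $q\in[2,\infty]$ if, for some $C_q(Y)\ge 1$,
$$\|(\|y_i\|)_i\|_q\le C_q(Y)\,\mathbb E\Big\|\sum\varepsilon_iy_i\Big\|,$$
where the $\varepsilon_i$ are independent random signs. Every space has cotype $\infty$.

### 1.1. Previous results

Let $m\ge2$, $1\le p\le r<\infty$ and $p\le t<\infty$. Put
$$\tau=t^*,\qquad \frac1u=\max\Big\{\frac1q,\ \frac1r+\frac1{p^*}\Big\},\qquad \lambda=\frac1u-\frac m\tau .\tag{1}$$
The maximum accounts for the fact that every operator into a space of finite cotype $q$ is $(q,1)$-summing.

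Bayart [4, Theorem 1.1] proved that a separately $(r,p)$-summing map into a space of cotype $q$ is multiple $(s,t)$-summing whenever
$$0<\frac1s\le\min\Big\{\lambda,\ \frac\lambda m+\frac{m-1}{mq}\Big\}.\tag{2}$$
He proved optimality for $q=2$ and $p=t\le2$, using the sharp Hardy–Littlewood inequalities of [1, 11]. The case $p=t=1$ of (2) is due to Defant, Popa and Schwarting [9], with refinements in [15, 2].

Later work treats special domain spaces [6] and prescribed supports [5, 3]. To my knowledge, (2) and its block versions [4, Theorems 2.1–2.3] are the best known general results.

### 1.2. The exact answer

**Theorem 1.** *With the notation (1), let $2\le q\le\infty$, $1\le s<\infty$ and*
$$\sigma=\min\Big\{\lambda,\ \frac\lambda m+\frac{m-1}{m\,\min(q,\tau)}\Big\}.$$
*The following are equivalent.*

1. *Every separately $(r,p)$-summing $m$-linear map into a space of cotype $q$ is multiple $(s,t)$-summing.*
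2. *$1/s\le\sigma$, and the inequality is strict if $\tau=(m+1)u<q$.*

*The same equivalence holds for $1\le t<p\le r\le q$, with $1/u=1/r+1/\tau$.*

This strictly improves (2) exactly when $\tau<q$ and $\lambda>1/q$. In all other cases it shows that (2) is optimal.

For example, let $T$ be bilinear and separately absolutely summing, and let $t=4/3$. For a target of cotype $8$, (2) gives $s=16/5$. Theorem 1 gives $s=8/3$ for *every* target, and this is optimal already for $\ell_8$. The same $T$ is multiple $(s,3/2)$-summing for all $s>3$, but need not be for $s=3$.

The exponent is also sharp for each individual target. Put $q_Y=\inf\{q: Y\text{ has cotype }q\}$.

**Corollary.** *Let $t\ge p$ and let $Y$ be infinite-dimensional. Consider the $s$ for which every separately $(r,p)$-summing $m$-linear map into $Y$ is multiple $(s,t)$-summing. Their infimum is $1/\sigma_+$, with $\sigma$ computed at $q=q_Y$.*

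### 1.3. Blocks of coordinates

Let $C_1,\dots,C_n$, $n\ge2$, be a partition of $[m]$ into nonempty sets, and let $r_k,p_k\in[1,\infty)$. Let $\mathbf p$ be the $m$-tuple equal to $p_k$ on $C_k$.

Suppose that, for each $k$, fixing the variables of $T$ outside $C_k$ gives a multiple $(r_k,p_k)$-summing map. Let $M_k(T)$ be the supremum of the summing norms of these maps when the fixed vectors lie in the unit balls. It is finite by uniform boundedness. Call $s\in[1,\infty)$ *admissible* if every such $T$ with values in a space of cotype $q$ is multiple $(s,\mathbf p)$-summing. Put
$$c=\frac1q,\quad \rho_k=\frac1{r_k},\quad \alpha_k=\frac{|C_k|}{p_k^*},\quad c_k=(c-\alpha_k)_+,\quad A_k(b)=\max\{\alpha_k,\ b-c_k\}.$$
Call $b\ge0$ *regular* if there is no $k$ with $b=\alpha_k>c$.

**Theorem 2.** *Let $b$ be regular, and let $\theta_k\ge0$ with $\sum\theta_k=1$. If*
$$\frac1s\le b-\sum_{k=1}^n\big((1-\theta_k)A_k(b)-\theta_k(\rho_k-b)\big)_+,\tag{3}$$
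*then $s$ is admissible. Moreover $\pi_{s,\mathbf p}(T)\le K\,C_q(Y)^{m-1}\max_kM_k(T)$, where $K$ depends only on the numerical parameters.*

This contains [4, Theorem 2.3]: take $b=\rho_k\le c$ and $\theta_k=1$. It also contains [4, Theorem 2.2]. In the notation used there, take $b=c$, $\theta_k=0$ on $J$, and $\theta_k=\alpha_k/(\rho_k+\alpha_k-c)$ outside $J\cup\{k_0\}$.

To compare with [4, Theorem 2.1], assume $r_k<q$ for all $k$, and define $\sigma_B$ and $\sigma_1$ by
$$\sum_k\frac{\sigma_B-(c-\alpha_k)}{\rho_k-(c-\alpha_k)}=1,\qquad \sum_k\frac{\sigma_1-c_k}{\rho_k-c_k}=1.\tag{4}$$
After simplification, the exponent in that theorem is $s=1/\sigma_B$. It is obtained there under some side conditions, and the proof applies in the range $\sigma_B>c$.

**Theorem 3.** *Assume $p_k\le r_k<q$ for all $k$.*

**(a)** *If $\sigma_1>\max(c,\alpha_1,\dots,\alpha_n)$, then $s$ is admissible if and only if $1/s\le\sigma_1$.*

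**(b)** *If $\sigma_B>c$, then $1/\sigma_B$ is the least admissible exponent if and only if $\alpha_k\le c$ for every $k$.*

**(c)** *Let $n=2$, and for $x,y,z\ge0$ put*
$$F_1=\rho_1x+c_2y+(\rho_1-\alpha_2)_+z,\qquad F_2=c_1x+\rho_2y+(\rho_2-\alpha_1)_+z .$$
*Let $\sigma_2=\min_{x+y+z=1}\max(F_1,F_2)$. Then $s$ is admissible if $1/s<\sigma_2$, and is not admissible if $1/s>\sigma_2$.*

For instance, with no cotype assumption, (a) shows that the optimal exponent is $r_1+\dots+r_n$ whenever this sum is smaller than every $p_k^*/|C_k|$. For arbitrary unequal data and $n\ge3$, we do not claim that (3) is always optimal.

### 1.4. Method and standard facts

The reduction to nonnegative arrays in Section 2 follows [9, 4]. The new step is to test the resulting inequalities on *random* weights, which can take the place of cotype.

These weights are inspired by Pisier's factorization through weak $L_p$ [14] and by the sampling constructions behind the functional representation lemma of Li and El Gamal [12]. We combine the estimates through the duality between norms and entropy, as in [8].

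We use the following standard facts.

- **Inclusion theorem** [10, Theorem 10.4]. An $(r_0,p_0)$-summing operator is $(r,p)$-summing, with no larger norm, if $p_0\le p$ and $1/p_0-1/r_0\le1/p-1/r$.
- **Inclusions of sequence spaces.** If $1\le u\le q$, $u<\infty$ and $q\ge2$, the inclusion $\ell_u\to\ell_q$ is $(u,1)$-summing. For $u\le2$ this follows from the Bennett–Carl theorem for $\ell_u\to\ell_2$ [7]. For $u\ge2$ it holds because $\ell_u$ has cotype $u$.
- **Maurey–Pisier theorem** [13]. An infinite-dimensional $Y$ contains the spaces $\ell_{q_Y}^L$ uniformly. This is used only for the Corollary.

## 2. Reduction to arrays

Let $I=I_1\times\dots\times I_n$ be finite and let $a:I\to[0,\infty)$. For any parameters $\rho_k,\alpha_k\ge0$, define
$$N_k(a)=\sup\ \Big\|\Big(\big\|\big(a(i)\textstyle\prod_{l\ne k}v_l(i_l)\big)_{(i_l)_{l\neq k}}\big\|_q\Big)_{i_k\in I_k}\Big\|_{1/\rho_k}.$$
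The supremum is over all $v_l:I_l\to[0,\infty)$ with $\|v_l\|_{1/\alpha_l}\le1$. Exponents below $1$ are allowed.

**Lemma 4.** *In the setting of Section 1.3, let $(x^j_i)_{i\le L}$ satisfy $w_{p_k}(x^j)\le1$ for $j\in C_k$. Put $I_k=[L]^{C_k}$, and regard $\|T(x^1_{i_1},\dots,x^m_{i_m})\|$ as an array $a$ on $I$. Then*
$$N_k(a)\le C_q(Y)^{m-1}M_k(T).$$

*Proof.* Each weight $v_l$ is dominated by a tensor product $\bigotimes_{j\in C_l}\omega^j$ with $\|\omega^j\|_{p_l^*}\le1$. If $\alpha_l=0$, take $\omega^j=1$. Otherwise $\nu=v_l^{1/\alpha_l}$ has mass at most $1$ and is pointwise at most each of its one-dimensional marginals $\nu_j$. So $\omega^j=\nu_j^{1/p_l^*}$ works.

For $j\notin C_k$, put $z^j=\sum_i\varepsilon^j_i\omega^j(i)x^j_i$, with independent signs. By Hölder's inequality, $\|z^j\|\le1$.

Apply the cotype inequality in each of the at most $m-1$ variables outside $C_k$, using Minkowski's inequality between steps. This bounds the inner $\ell_q$-norm in $N_k(a)$ by
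$$C_q(Y)^{m-1}\,\mathbb E\|T(x_{i_k},z)\|,$$
where $x_{i_k}$ is the tuple of vectors indexed by $i_k\in I_k$. Take the $\ell_{r_k}$-norm in $i_k$ and move it inside the expectation. The definition of $M_k(T)$ gives the result. ∎

## 3. Random weights

**Lemma 5.** *Let $\alpha,b\ge0$ and $c=1/q$, and exclude the case $b=\alpha>c$. Put $A=\max\{\alpha,\ b-(c-\alpha)_+\}$. There is a constant $K=K(\alpha,b,c)$ with the following property.*

*For every probability $\mu$ with full support on a finite set $J$, there is a random $v:J\to(0,\infty)$ with $\|v\|_{1/\alpha}=1$ such that, for every $f:J\to(0,\infty)$,*
$$\mathbb E\log\|vf\|_q\ \ge\ \log\|\mu^Af\|_{1/b}-K.\tag{5}$$

*Proof.* There are four cases.

*Case 1: $b\le c$.* Here $A=\alpha$. Take $v=\mu^\alpha$ and use $\|\cdot\|_{1/b}\le\|\cdot\|_q$.

*Case 2: $\alpha\le c<b$.* Here $A=\alpha+b-c$. Take $v=\mu^\alpha$. Since $\|\mu^{b-c}\|_{1/(b-c)}=1$, Hölder's inequality gives (5) with $K=0$.

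In the remaining cases we construct a random weight $w$ and put $v=w/\|w\|_{1/\alpha}$. We use only that $\|wf\|_q\ge\|wf\|_\infty$.

*Case 3: $c<b<\alpha$.* Here $A=\alpha$. Let $E$ and $E_i$, $i\in J$, be independent exponential variables of mean $1$, and put $w(i)=\mu(i)^\alpha E_i^{-b}$. By Jensen's inequality,
$$\mathbb E\log\|w\|_{1/\alpha}\le\alpha\log\mathbb E\sum_i\mu(i)E_i^{-b/\alpha}=\alpha\log\Gamma(1-b/\alpha).$$

Put $g=\mu^\alpha f$. The variable $\min_iE_i/g(i)^{1/b}$ is exponential with rate $\sum_i g(i)^{1/b}$. Hence $\|wf\|_\infty$ has the same law as $\|g\|_{1/b}E^{-b}$. Since $\mathbb E\log E\le0$, (5) holds with $K=\alpha\log\Gamma(1-b/\alpha)$.

*Case 4: $c<\alpha<b$.* Here $A=b$. Put $\eta=(\alpha+b)/2$. Draw an infinite sequence of independent samples from $\mu$, and let $S_i\ge1$ be the first time that $i$ appears. Put $w(i)=S_i^{-\eta}$. The $S_i$ are distinct positive integers, so
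$$\|w\|_{1/\alpha}\le\zeta(\eta/\alpha)^\alpha<\infty.$$

Given $f$, let $W=\max_{\xi>0}\xi\,\mu(f\ge\xi)^\eta$, and fix a maximizing $\xi$. The first time $S$ at which a sample lies in $\{f\ge\xi\}$ has mean $1/\mu(f\ge\xi)$. Also $\|wf\|_\infty\ge\xi S^{-\eta}$. Therefore
$$\mathbb E\log\|wf\|_\infty\ge\log\xi-\eta\log\mathbb ES=\log W .$$
On the other hand,
$$\sum_i\mu(i)f(i)^{1/b}=W^{1/b}\int_0^\infty\mu(f\ge Wx^b)\,dx\le W^{1/b}\int_0^\infty\min(1,x^{-b/\eta})\,dx=\frac{b\,W^{1/b}}{b-\eta}.$$
So (5) holds with $K=\alpha\log\zeta(\eta/\alpha)+b\log\frac b{b-\eta}$. ∎

The law of $v$ does not depend on $f$, so the lemma tensorizes. Let $v_1,\dots,v_d$ be independent weights given by Lemma 5 for data $(\alpha_l,\mu_l)$, with the same $b$ and $c$. Then, for every positive $f$ on the product set,
$$\mathbb E\log\Big\|f\bigotimes_lv_l\Big\|_q\ge\log\Big\|f\bigotimes_l\mu_l^{A_l}\Big\|_{1/b}-\sum_lK_l.\tag{6}$$

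To see this, put $G(i_1)=\|f(i_1,\cdot)\bigotimes_{l>1}v_l\|_q$ and apply (5) conditionally on $v_2,\dots,v_d$. The function $(x_i)\mapsto\log\|(e^{x_i})\|_{1/b}$ is convex, so Jensen's inequality gives
$$\mathbb E\log\|v_1G\|_q\ge\mathbb E\log\|\mu_1^{A_1}G\|_{1/b}-K_1\ge\log\|\mu_1^{A_1}e^{\mathbb E\log G}\|_{1/b}-K_1 .$$
Induction on $d$, applied to each $\mathbb E\log G(i_1)$, proves (6).

## 4. The positive results

For a probability $\nu$ on a finite set, let $H(\nu)=-\sum\nu\log\nu$. Jensen's inequality gives, for $g>0$ and $d\ge0$,
$$\log\|g\|_{1/d}\ge\sum\nu\log g+dH(\nu).\tag{7}$$

Given a strictly positive array $a$ on $I$, let $\mu=a^s/\|a\|_s^s$. Let $\mu_k$ be its marginal on $I_k$, and put $H=H(\mu)$ and $h_k=H(\mu_k)$. Then
$$0\le h_k\le H\le\sum_lh_l,\qquad \sum\mu\log a=\log\|a\|_s-H/s.\tag{8}$$

**Proposition 6.** *For regular $b$, put*
$$B_k(b)=bH+(\rho_k-b)h_k-\sum_{l\ne k}A_l(b)h_l .$$
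*Then, with $K$ independent of $I$ and $a$,*
$$\log\|a\|_s+B_k(b)-H/s\le\log N_k(a)+K.\tag{9}$$

*Proof.* Choose independent weights $v_l$, $l\ne k$, by Lemma 5 applied to the marginals $\mu_l$. Insert them in the definition of $N_k(a)$. Apply (7) to the outer norm with $\nu=\mu_k$, take expectations, and use (6). We obtain
$$\log N_k(a)+K\ge\rho_kh_k+\sum_{i_k}\mu_k(i_k)\log\Big\|a(i_k,\cdot)\bigotimes_{l\ne k}\mu_l^{A_l(b)}\Big\|_{1/b}.$$

Now apply (7) to each inner norm, with the conditional law $\mu(\cdot\mid i_k)$. The average entropy of these laws is $H-h_k$. So the right side is at least
$$\rho_kh_k+\sum\mu\log a-\sum_{l\ne k}A_l(b)h_l+b(H-h_k).$$
By (8), this is the left side of (9). ∎

**Proof of Theorem 2.** Since $0\le h_k\le H$, condition (3) gives
$$\sum_k\theta_kB_k(b)=bH-\sum_k\big((1-\theta_k)A_k(b)-\theta_k(\rho_k-b)\big)h_k\ge H/s .$$
Averaging (9) with the weights $\theta_k$ yields $\|a\|_s\le e^K\max_kN_k(a)$. By continuity this extends to all nonnegative arrays. Lemma 4 completes the proof. ∎

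**Proof of Theorem 1, (2)⇒(1).** Put $\alpha=1/\tau$ and $\rho=1/u-\alpha$. Then $\rho\ge\lambda\ge\sigma>0$.

The map $T$ is separately $(1/\rho,t)$-summing. For $t\ge p$ this follows from the inclusion theorem, starting from $(r,p)$, or from $(q,1)$ if $u=q$. For $t<p$ it is immediate, because $1/\rho=r$ and $w_p\le w_t$.

In these variables,
$$\sigma=\min\Big\{\rho-(m-1)\alpha,\ \frac{\rho+(m-1)(c-\alpha)_+}m\Big\}.\tag{10}$$
Apply Theorem 2 with singleton blocks, $\rho_k=\rho$, $\alpha_k=\alpha$ and $\theta_k=1/m$. The positive parts in (3) vanish exactly when $(m-1)A_k(b)\le\rho-b$. By (10), this means $b\le\sigma$. So $T$ is multiple $(s,t)$-summing whenever $[1/s,\sigma]$ contains a regular number $b$.

This can fail only if $1/s=\sigma=\alpha>c$. When $\alpha>c$, we have
$$\sigma-\alpha=\min\{\rho-m\alpha,\ (\rho-m\alpha)/m\}.$$
This vanishes exactly when $\rho=m\alpha$, that is, when $\tau=(m+1)u$. That is the case excluded in statement (2). ∎

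## 5. Optimality in Theorem 1

### 5.1. From arrays to maps

In the block setting, associate with an array $a\ge0$ the map
$$T_a:\prod_k\prod_{j\in C_k}\ell_{p_k^*}(I_k)\to\ell_q(I),\qquad T_a(x)=\Big(a(i)\prod_k\prod_{j\in C_k}x^j(i_k)\Big)_{i\in I}.$$

**Lemma 7.** *In each of the following situations there is a constant $C$, independent of $I$ and $a$, such that*
$$\|a\|_s\le C\max_kN_k(a).\tag{11}$$

**(a)** *The exponent $s$ is admissible in the block setting, and $p_k\le r_k\le q$ for all $k$.*

**(b)** *Statement (1) of Theorem 1 holds, and $N_k$ is computed with $n=m$, $\alpha_k=\alpha=1/\tau$ and $\rho_k=\rho=(1/u-1/\tau)_+$.*

*Proof.* (a) Consider the maps from the product of the spaces $\ell_{p_k^*}$ into $\ell_q$ for which all $M_k$ are finite. They form a Banach space under the norm $\max_kM_k$. By the closed graph theorem, $\pi_{s,\mathbf p}\le C\max_kM_k$ on this space. Using coordinate projections and embeddings, the same bound holds for every $T_a$.

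Testing on unit vector bases gives $\pi_{s,\mathbf p}(T_a)\ge\|a\|_s$. It remains to show that $M_k(T_a)\le N_k(a)$.

Fix vectors $x^j$, $j\notin C_k$, of norm at most $1$. By Hölder's inequality, $v_l=\prod_{j\in C_l}|x^j|$ satisfies $\|v_l\|_{1/\alpha_l}\le1$. Put $d(i_k)=\|a(i_k,\cdot)\bigotimes_{l\ne k}v_l\|_q$, so that $\|d\|_{r_k}\le N_k(a)$. Then
$$\|T_a(x)\|_q=\Big\|d\prod_{j\in C_k}x^j\Big\|_q\le\Big\|d\prod_{j\in C_k}x^j\Big\|_{r_k}.$$
Now let each $x^j$, $j\in C_k$, run through a finite sequence $(x^j_\nu)_\nu$, and sum the $r_k$-th powers. The result is at most
$$\sum_{i\in I_k}d(i)^{r_k}\prod_{j\in C_k}\sum_\nu|x^j_\nu(i)|^{r_k}\le\|d\|_{r_k}^{r_k}\prod_{j\in C_k}w_{r_k}\big((x^j_\nu)_\nu\big)^{r_k}.$$
Since $w_{r_k}\le w_{p_k}$, we get $M_k(T_a)\le N_k(a)$.

(b) Use $T_a$ on $\prod_k\ell_\tau(I_k)$ and the same closed graph argument. With $d$ as above, it suffices to show that multiplication by $d$, from $\ell_\tau$ to $\ell_q$, has $(r,p)$-summing norm at most $C\|d\|_{1/\rho}$.

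If $t<p\le r\le q$, then $1/\rho=r$ and the computation in (a) applies.

If $t\ge p$, factor the operator as $\ell_\tau\to\ell_u\to\ell_q$. The first map is multiplication by $d$, and has norm at most $\|d\|_{1/\rho}$. The second is the inclusion, which is $(u,1)$-summing. It is therefore $(r,p)$-summing, because $1-1/u\le1/p-1/r$. ∎

We will repeatedly use Hölder's inequality on a finite set $J$ in the form
$$\|f\|_{1/d}\le|J|^{(d-e)_+}\|f\|_{1/e}\qquad(d,e\ge0).\tag{12}$$

Assume statement (1) of Theorem 1. Then (11) holds with the parameters of Lemma 7(b). We test it on three arrays on $[L]^m$.

### 5.2. The value of the exponent

Let $a$ be the indicator of the diagonal. Then $\|a\|_s=L^{1/s}$. Hölder's inequality and (12) give
$$N_k(a)\le L^{(\rho-(m-1)\alpha)_+}=L^{\lambda_+}.$$
Thus $1/s\le\lambda$. In particular $\rho=1/u-\alpha>0$.

Next let $a\equiv1$. Then $\|a\|_s=L^{m/s}$ and $N_k(a)\le L^{\rho+(m-1)(c-\alpha)_+}$.

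By (10), these two tests give $1/s\le\sigma$.

### 5.3. Failure at the critical endpoint

Suppose $\tau=(m+1)u<q$. Then $\rho=m/\tau$ and $\sigma=1/\tau$. We must show that (11) fails for $s=\tau$. Decreasing $q$ increases $N_k$, so we may assume $\tau<q<\infty$. For even $L$, define
$$a(i)=L^{-1/\tau}\Big(1+\max_{j,l}|i_j-i_l|\Big)^{-(m-1)/\tau},\qquad i\in[L]^m .$$

Consider the tuples with $i_1\le L/2$, $i_2=i_1+d$ for some $0\le d<L/2$, and all other entries in $[i_1,i_2]$. They give
$$\|a\|_\tau^\tau\ge\frac12\sum_{0\le d<L/2}\frac{(d+1)^{m-2}}{(d+1)^{m-1}}\ge\frac12\log\frac L2.\tag{13}$$

We show that $N_k(a)$ is bounded independently of $L$. For $v\ge0$ with $\|v\|_\tau\le1$, put
$$f_y(x)=v(y)(1+|x-y|)^{-1/\tau},\qquad G_v(x)=\Big(\sum_yf_y(x)^q\Big)^{1/q}.$$
We claim that
$$\#\{x:G_v(x)>\xi\}\le\Big(2+\frac{2q}{q-\tau}\Big)\xi^{-\tau}\qquad(\xi>0).\tag{14}$$

The argument is the usual one for summing weak-type estimates; compare [16]. First, $\#\{f_y>\xi\}\le2v(y)^\tau\xi^{-\tau}$. Hence $\Omega=\bigcup_y\{f_y>\xi\}$ has at most $2\xi^{-\tau}$ points. Outside $\Omega$ every $f_y$ is at most $\xi$, so
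$$\sum_{x\notin\Omega}G_v(x)^q\le\sum_y\int_0^\xi q\,z^{q-1}\cdot2v(y)^\tau z^{-\tau}\,dz\le\frac{2q}{q-\tau}\,\xi^{q-\tau}.$$
Chebyshev's inequality now gives (14).

For each $k$ we have
$$a(i)\le L^{-1/\tau}\prod_{l\ne k}(1+|i_k-i_l|)^{-1/\tau}.$$
So the inner norm in $N_k(a)$ is at most $L^{-1/\tau}G(i_k)$, where $G=\prod_{l\ne k}G_{v_l}$.

If $G(x)>\xi^{m-1}$, then some factor exceeds $\xi$. By (14), $\#\{G>\xi^{m-1}\}\le C\xi^{-\tau}$. Hence the $j$-th largest value of $G$ is at most $C'j^{-(m-1)/\tau}$. Since $1/\rho=\tau/m$,
$$N_k(a)\le C'L^{-1/\tau}\Big(\sum_{j\le L}j^{-(m-1)/m}\Big)^{m/\tau}\le C'm^{m/\tau}.$$
Together with (13), this contradicts (11) for $s=\tau$. Theorem 1 is proved. ∎

**Proof of the Corollary.** The number $\sigma$ is continuous in $1/q$, and $Y$ has cotype $q$ for every $q>q_Y$ and for $q=\infty$. So Theorem 1 gives the upper bound. By the Maurey–Pisier theorem, the finite-dimensional target spaces $\ell_{q_Y}(I)$ of the maps $T_a$ embed uniformly in $Y$. Hence Lemma 7(b) holds with $Y$ as the target and $q=q_Y$. Section 5.2 then gives the lower bound. ∎

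## 6. Proof of Theorem 3

**(a)** The number $b=\sigma_1$ is regular, and $A_k(b)=b-c_k$. Put $\theta_k=(b-c_k)/(\rho_k-c_k)$. These numbers are positive and sum to $1$ by (4). All positive parts in (3) vanish, so $1/s\le\sigma_1$ is sufficient.

Conversely, let $s$ be admissible. Take $a\equiv1$ and $|I_k|=L_k=\lceil L^{1/(\rho_k-c_k)}\rceil$. Then $\|a\|_s=\prod_lL_l^{1/s}$, while (12) gives
$$N_k(a)\le L_k^{\rho_k}\prod_{l\ne k}L_l^{c_l}\le2L\prod_lL_l^{c_l}.$$
Letting $L\to\infty$ in (11), we obtain $\sum_l(1/s-c_l)/(\rho_l-c_l)\le1$. This says that $1/s\le\sigma_1$.

**(b)** If $\alpha_k\le c$ for all $k$, then $\sigma_B=\sigma_1$ and (a) applies.

Suppose instead that some $\alpha_k>c$. The terms of the first sum in (4) are positive. Since $n\ge2$, each is less than $1$, so $\sigma_B<\min_l\rho_l$. For $b<\min_l\rho_l$, put
$$\Phi(b)=\sum_l\frac{A_l(b)}{A_l(b)+\rho_l-b}.$$
Because $\sigma_B>c$, we have $A_l(\sigma_B)\le\sigma_B-c+\alpha_l$ for all $l$, with strict inequality for $l=k$. By (4), $\Phi(\sigma_B)<1$.

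By continuity, there is a regular $b\in(\sigma_B,\min_l\rho_l)$ with $\Phi(b)<1$. Choose a probability vector $\theta$ whose entries are at least the corresponding terms of $\Phi(b)$. All positive parts in (3) vanish. So $1/b<1/\sigma_B$ is admissible.

**(c)** Suppose that $\varepsilon=\sigma_2-1/s>0$. For a positive array $a$, use the notation of Section 4 and put
$$x=H-h_2,\qquad y=H-h_1,\qquad z=h_1+h_2-H.$$
These numbers are nonnegative and sum to $H$. We claim that, for $k=1,2$,
$$\log\|a\|_s+F_k(x,y,z)-\varepsilon H-H/s\le\log N_k(a)+K.\tag{15}$$
By symmetry we may take $k=1$. We have
$$B_1(b)=\rho_1x+(b-A_2(b))y+(\rho_1-A_2(b))z.$$
There are three cases.

- If $\alpha_2\le c$, then $B_1(c)=F_1$, and (9) gives (15).
- If $c<\alpha_2\le\rho_1$, choose a regular $b\in(\alpha_2-\varepsilon,\alpha_2)$. Then $B_1(b)\ge F_1-\varepsilon H$, and (9) again gives (15).
- If $\alpha_2>\rho_1$, then $F_1=\rho_1x$. Taking $v_2$ to be a point mass shows that $N_1(a)\ge\|a(\cdot,i_2)\|_{r_1}$ for each $i_2$. Apply (7) with $\mu(\cdot\mid i_2)$ and average over $\mu_2$. This gives $\log N_1(a)\ge\sum\mu\log a+\rho_1x$, which implies (15).

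Since $\max(F_1,F_2)\ge\sigma_2H$, (15) yields $\|a\|_s\le e^K\max_kN_k(a)$. By continuity and Lemma 4, $s$ is admissible.

Conversely, let $s$ be admissible, and let $x,y,z\ge0$ with $x+y+z=1$. Put $L_1=\lceil L^x\rceil$, $L_2=\lceil L^y\rceil$ and $L_0=\lceil L^z\rceil$. Let $I_k=[L_k]\times[L_0]$ for $k=1,2$. Let $a$ be $1$ when the two $[L_0]$-coordinates agree, and $0$ otherwise.

Then $\|a\|_s=(L_0L_1L_2)^{1/s}$. Two applications of (12) give
$$N_1(a)\le L_1^{\rho_1}L_2^{c_2}L_0^{(\rho_1-\alpha_2)_+},\qquad N_2(a)\le L_1^{c_1}L_2^{\rho_2}L_0^{(\rho_2-\alpha_1)_+}.$$
Letting $L\to\infty$ in (11) gives $1/s\le\max(F_1,F_2)$. Hence $1/s\le\sigma_2$. ∎
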